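\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\spn}[1]{\left\langle #1 \right\rangle}
\newcommand{\oa}{\overline{a}}
\newcommand{\og}{\overline{g}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ozer}{\overline{0}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\locn}{r_{\mathrm{n}}}
\newcommand{\locs}{r_{\mathrm{s}}}
\newcommand{\avn}{t_{\mathrm{n}}}
\newcommand{\avs}{t_{\mathrm{s}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{\textbf{Short Proofs for the Weight and Availability of\\
Generalized Simplex Array Codes}}
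\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Silberstein, Etzion, and Schwartz studied the array code whose columns
correspond to all the $b$-dimensional subspaces of $\F_q^M$. We derive
their results on this code from two short lemmas. The first is a double
count which gives the constant weight of the code, and also the weights
of the codes from spreads, $q$-Steiner systems, and subspace
transversal designs. For the constant weight alone, an equally short
proof is already known. The second lemma splits the surviving nodes
into sets of size $q$, any two members of which repair the failed node.
It replaces the case analysis that gave the node availability for
$b=2$, and it holds for every $b$. With the Gallai--Edmonds theorem we
then determine the node availability for all $b<M$ and all $q$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system keeps an encoded file on
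many nodes, and has to rebuild the content of a node when it fails. The
minimum distance of the code tells how many failures the system
survives. The \emph{locality} \cite{GHSY12} is the number of nodes
contacted in a repair, and the \emph{availability} \cite{RPDV16} is the
number of disjoint sets of nodes that can perform it.

When a node holds several symbols, one may wish to repair either a
single symbol or the entire node. Silberstein, Etzion, and Schwartz
\cite{SES19} introduced this distinction, and examined it for array
codes in which every node is described by a subspace. Their central
example is the generalized simplex code $C_b^M$, which has one node for
each $b$-dimensional subspace of $\F_q^M$. Their main theorem,
\cite[Th.~1]{SES19}, states that all its non-zero codewords have weight
\[
\sbinom{M}{b}-\sbinom{M-1}{b}=q^{M-b}\sbinom{M-1}{b-1}.
\]
It is proved by induction on $M$ and $b$, through a recursive
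description of the generator matrix. The theorem is accompanied by the
locality and availability of the code
\cite[Lemmas~3 and~4, Cor.~1]{SES19}. Here the longest argument concerns
node availability. It treats $b=2$ by three different pairings of
subspaces, gives only a bound for odd $q$, and leaves $b\geq 3$ open.

\subsection{Our Contribution}

We prove all of these statements without relying on any result of
\cite{SES19}.

\begin{itemize}
\item
Theorem~\ref{th:weight} is the main theorem of \cite{SES19}, for all
$1\leq b\leq M$. Its proof uses no induction and no identity between
Gaussian coefficients. The same count replaces the separate distance
proofs of \cite[Ths.~2, 4, and~5]{SES19}.
\item
Theorem~\ref{th:avail} contains the locality and availability results
on $C_b^M$, in a stronger form (see Table~\ref{tab:summary}). It is
derived from a single partition into cliques, Lemma~\ref{lem:cliques}.
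\item
Theorem~\ref{th:exact} gives the exact node availability for odd $q$.
It is the only result that needs an outside theorem, and the other
proofs do not depend on it.
\end{itemize}

The claim of simplicity has one limitation. For the weight formula
taken alone, Alfarano and Le Meur \cite{AL26} have a proof of a few
lines. Ours assumes less about the family of subspaces, but it is not
shorter, and we do not claim to improve on theirs in that respect. The
simplification over the known proofs is in the analysis of $C_b^M$ as a
whole. It comes from the node availability, for which we know of no
earlier proof other than that of \cite{SES19}.

\begin{table}[htb]
\caption{Node availability of $C_b^M$ for $2\leq b<M$, where
$n=\sbinom{M}{b}$ and $c=\sbinom{M-b}{b}$.}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l|l}
\textbf{Case} & \textbf{In \cite{SES19}} &
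\textbf{Theorem~\ref{th:avail}} & \textbf{Theorem~\ref{th:exact}}\\
\hline
$q$ even, $b=2$ & $\frac{n-1}{2}$ & $\frac{n-1}{2}$ & \\
$q$ even, $b\geq3$ & open & $\frac{n-1}{2}$ & \\
$q$ odd, $b=2$ & $\geq\frac12\bigl(n-1-(q^3+q^2-q)c\bigr)$ &
$\geq\frac12\bigl(n-1-q^3c\bigr)$ & exact value\\
$q$ odd, $b\geq 3$ & open & & exact value
\end{tabular}
\end{table}

\subsection{Related Work}

\begin{itemize}
\item
\textbf{Additive codes.} A linear array code is an additive code over
$\F_{q^b}$. The zero columns of a codeword are known to correspond to
the subspaces lying in a hyperplane; see, e.g., \cite{BGL20}. The proof
in \cite[Sec.~3.3]{AL26} counts these subspaces and then applies the
Gaussian recursion. The last sentence in our proof of
Theorem~\ref{th:weight} is that count.
\item
\textbf{Counting vectors.} Lemma~\ref{lem:count} is a direct form of a
known idea, namely, replacing each subspace by the vectors it contains.
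The idea appears in the proofs of \cite[Ths.~2 and~4]{SES19} and in
\cite[Sec.~8.12]{Kurz21}, and it underlies the description of
one-weight additive codes by multispreads \cite{KM23}.
\item
\textbf{Disjoint recovery sets.} For $b=2$ and even $q$, the subspaces
that meet the erased one trivially are paired in \cite[Lemma~4]{SES19}
by a translation. Lemma~\ref{lem:cliques} grows out of that pairing. We
translate modulo the intersection with the erased subspace, which
removes the distinction between kinds of subspaces. We also use all
scalar multiples of the translation, which covers odd $q$. For $b=1$,
disjoint recovery sets are studied in \cite{CEKZ24,KLN25}. The subspace
approach is related to functional PIR array codes in \cite{NY20}.
\item
\textbf{Matchings in symmetric graphs.} The Gallai--Edmonds
decomposition is invariant under automorphisms. This is the classical
way to find matchings in vertex-transitive graphs \cite{LP86}, and we
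borrow it for a graph with several orbits.
\end{itemize}

\subsection{Paper Organization}

Section~\ref{sec:pre} fixes the notation. The proofs are in
Section~\ref{sec:main}, and Section~\ref{sec:conc} lists some remaining
questions.

\section{Preliminaries}
\label{sec:pre}

Let $V=\F_q^M$, viewed as a space of column vectors, and let
$[n]=\{1,\dots,n\}$. A $k$-subspace is a subspace of dimension $k$. The
Gaussian coefficient $\sbinom{m}{k}$ is the number of $k$-subspaces of
$\F_q^m$, so it is $0$ when $k>m$.

\begin{definition}
Let $V_1,\dots,V_n$ be $b$-subspaces of $V$, and let the columns of the
$M\times b$ matrix $G_j$ be any basis of $V_j$. The \emph{array code} of
$V_1,\dots,V_n$ consists of the $b\times n$ arrays
\[
\bc(\ou)=\bigl(G_1^T\ou \mid \dots \mid G_n^T\ou\bigr),\qquad \ou\in V.
\]
The \emph{weight} $\wt(\bc)$ is the number of non-zero columns of $\bc$.
The code is a $[b\times n,M,d]$ code if it has dimension $M$ and the
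least weight of a non-zero codeword is $d$.
\end{definition}

If $\wt(\bc(\ou))>0$ for all $\ou\neq\ozer$, then the encoding is
injective and the dimension is $M$.

\begin{definition}
A \emph{recovery set} for a symbol in column $j$ is a set
$S\subseteq[n]\setminus\{j\}$ such that the symbol is a fixed linear
combination of the symbols in the columns of $S$. A recovery set for
column $j$ is one that recovers all its symbols. The \emph{symbol
locality} $\locs$ is the least $r$ such that every symbol has a
recovery set of size at most $r$. The \emph{symbol availability} $\avs$
is the largest $t$ such that every symbol has $t$ pairwise-disjoint
recovery sets of size at most $\locs$. The \emph{node locality} $\locn$
and \emph{node availability} $\avn$ are defined likewise for columns.
\end{definition}

A symbol in column $j$ is the linear form $\ou\mapsto\og^T\ou$, where
$\og$ is a column of $G_j$. Hence $S$ recovers this symbol exactly when
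$\og\in\sum_{i\in S}V_i$, and it recovers the column exactly when
$V_j\subseteq\sum_{i\in S}V_i$.

For Theorem~\ref{th:exact} only, we recall two facts on matchings
\cite[Secs.~3.1 and~3.2]{LP86}. Let $\Gamma$ be a finite graph. Write
$\delta$ for the number of vertices missed by a maximum matching, and
$\odd(\cdot)$ for the number of components of odd order. First, every
vertex set $Y$ satisfies
\begin{equation}
\label{eq:tutte}
\delta\geq\odd(\Gamma-Y)-|Y|.
\end{equation}
Second, let $D$ be the set of vertices missed by at least one maximum
matching, and let $Y_0$ be the set of vertices outside $D$ with a
neighbor in $D$. The Gallai--Edmonds theorem implies that
\begin{equation}
\label{eq:ge}
\delta=\odd(\Gamma-Y_0)-|Y_0|.
\end{equation}
By its definition, $Y_0$ is preserved by every automorphism of $\Gamma$.

\section{Weights and Recovery Sets via Subspaces}
\label{sec:main}

\subsection{Generalized Simplex Codes}

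\begin{construction}[\cite{SES19}]
For $1\leq b\leq M$, let $C_b^M$ be the array code of the list of all
$n=\sbinom{M}{b}$ distinct $b$-subspaces of $V$.
\end{construction}

The first lemma holds for any list of $b$-subspaces.

\begin{lemma}
\label{lem:count}
Let $m(\ox)$ be the number of indices $j$ with $\ox\in V_j$. Then for
every $\ou\in V$,
\[
q^{b-1}\wt(\bc(\ou))=\sum_{\ox\,:\,\ou^T\ox=1}m(\ox).
\]
\end{lemma}
\begin{IEEEproof}
The equation $\ou^T\ox=1$ has $q^{b-1}$ solutions in $V_j$ if
$G_j^T\ou\neq\ozer$, and none otherwise. Sum over $j$.
\end{IEEEproof}

\begin{theorem}
\label{th:weight}
The code $C_b^M$ is a $[b\times\sbinom{M}{b},M,d]$ array code in which
every non-zero codeword has weight
\[
d=q^{M-b}\sbinom{M-1}{b-1}=\sbinom{M}{b}-\sbinom{M-1}{b}.
\]
\end{theorem}
\begin{IEEEproof}
Let $\ou\neq\ozer$. The sum in Lemma~\ref{lem:count} has $q^{M-1}$
terms. Each equals $\sbinom{M-1}{b-1}$, the number of $(b-1)$-subspaces
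of $V/\spn{\ox}$. Thus $\wt(\bc(\ou))=q^{M-b}\sbinom{M-1}{b-1}>0$, and
the dimension is $M$. The second expression holds because the zero
columns correspond to the $\sbinom{M-1}{b}$ $b$-subspaces of the
hyperplane $\ou^T\ox=0$.
\end{IEEEproof}

We turn to repair, and assume $b<M$. Let $A$ be the subspace of the
erased column. Define a graph $\Gamma$ whose $n-1$ vertices are the
other $b$-subspaces, with $U$ and $W$ adjacent when $A\subseteq U+W$.
The edges of $\Gamma$ are the recovery sets of size two.

\begin{lemma}
\label{lem:cliques}
The vertices of $\Gamma$ can be partitioned into cliques of size $q$,
on each of which $U\cap A$ and $U+A$ are constant.
\end{lemma}
\begin{IEEEproof}
Fix $K=U\cap A$ and $E=U+A$, and let $s=\dim A/K=\dim E/A\geq1$. Extend
a basis of $K$ to one of $A$ by $\oa_1,\dots,\oa_s$, and then to one of
$E$ by $\ox_1,\dots,\ox_s$. The vertices with this $K$ and $E$
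correspond to the complements of $A/K$ in $E/K$. They are therefore
listed, once each, by
\begin{equation}
\label{eq:cell}
U_X=K+\Bigl\langle \ox_i+\sum_{j=1}^s X_{i,j}\oa_j \;:\; i\in[s]\Bigr\rangle,
\qquad X\in\F_q^{s\times s}.
\end{equation}
Subtracting corresponding generators shows that $U_X+U_{X+\lambda I}$
contains $\lambda\oa_1,\dots,\lambda\oa_s$, as well as $K$. For
$\lambda\neq0$ it thus contains $A$. The cosets of
$\{\lambda I:\lambda\in\F_q\}$ give the cliques.
\end{IEEEproof}

We call the set of vertices with a given sum $E=U+A$ the \emph{class} of
$E$. The vertices with $\dim E=b+s$ form \emph{level} $s$. Level $b$
consists of the vertices that meet $A$ trivially. It has
\[
c=\sbinom{M-b}{b}
\]
classes, and by \eqref{eq:cell} each of them has $q^{b^2}$ vertices.

\begin{theorem}
\label{th:avail}
For $1\leq b<M$, the code $C_b^M$ has the following properties.
\begin{enumerate}
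\item $\locn=2$. If $b>1$, then $\locs=1$ and
$\avs=\sbinom{M-1}{b-1}-1$. If $b=1$, then $\locs=2$ and $\avs=\avn$.
\item If $q$ is even, then $\avn=\frac12(n-1)$.
\item If $q$ is odd, then $\avn=\frac12(q^{M-1}-1)$ for $b=1$, and
$\avn\geq\frac12(n-1-q^3c)$ for $b=2$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) No vertex contains $A$, and $\Gamma$ has an edge by
Lemma~\ref{lem:cliques}. Hence $\locn=2$, and $\avn$ is the size of a
maximum matching of $\Gamma$. (Up to isomorphism, $\Gamma$ does not
depend on $A$.) A non-zero vector of $A$ lies in $\sbinom{M-1}{b-1}-1$
vertices, and this number is positive for $1<b<M$. For $b=1$, symbols
and columns are the same.

2) Pair up the vertices inside each clique. The matching is perfect.

3) Pairing inside a clique now misses one vertex. For $b=1$ the cliques
are the classes, and adjacent vertices have the same class. So
$\avn=\frac{q-1}{2}\cdot\frac{n-1}{q}=\frac12(q^{M-1}-1)$. For $b=2$,
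level $2$ consists of $q^3c$ cliques. Nothing is missed in level $1$,
because a class there is a clique of even size: it consists of the
$q^2+q$ hyperplanes other than $A$ of a $3$-subspace $E$, and any two of
them span $E$.
\end{IEEEproof}

Since $q^3\leq q(q^2+q-1)$, Theorem~\ref{th:avail} implies
\cite[Lemma~4]{SES19}. For $b=1$, the value $\frac12(q^{M-1}-1)$ is
stated in \cite[Cor.~1]{SES19} for every $q$. It is not an integer when
$q$ is even, and the correct value is then given by part~2).

\subsection{Exact Node Availability in Odd Characteristic}

The results of \cite{SES19} on $C_b^M$ have now been proved. To go
beyond them for odd $q$, we need to know which parts of $\Gamma$ are
connected.

\begin{lemma}
\label{lem:conn}
Let $q\geq3$.
\begin{enumerate}
\item Every class induces a connected subgraph of $\Gamma$.
\item If $E\neq E'$ properly contain $A$ and $\dim(E+E')\leq2b$, then
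an edge joins the class of $E$ to the class of $E'$.
\item A union of levels that includes a non-empty level $s<b$ induces a
connected subgraph.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Let $U,U'$ be in the class of $E$, where $\dim E=b+s$. We build a
common complement $Z$ of $A$, $U$, and $U'$ in $E$, one vector at a
time. While $\dim Z<s$, the subspaces $A+Z$, $U+Z$, and $U'+Z$ are
proper in $E$. They cover fewer than $3|E|/q\leq|E|$ vectors, so we may
add to $Z$ a vector outside all three. Since $s\leq b$, the final $Z$
lies in a $b$-subspace $W$ of $E$. Then $W+A=W+U=W+U'=E$, so $W$ is a
common neighbor of $U$ and $U'$ in their class.

2) Choose a basis $\ox_1,\dots,\ox_r$ of $E+E'$ modulo $A$, and sets
$P,Q\subseteq[r]$, such that $E=A+\spn{\ox_i:i\in P}$ and
$E'=A+\spn{\ox_i:i\in Q}$. By assumption $r\leq b$. For a basis
$\oa_1,\dots,\oa_b$ of $A$, put
\begin{align*}
U&=\spn{\ox_i:i\in P}+\spn{\oa_i:i\in[b]\setminus P},\\
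W&=\spn{\ox_i+\oa_i:i\in Q}+\spn{\oa_i:i\in[b]\setminus Q}.
\end{align*}
These are $b$-subspaces with $U+A=E$ and $W+A=E'$. If $i\in P\cap Q$,
then $\oa_i=(\ox_i+\oa_i)-\ox_i\in U+W$. Every other $\oa_i$ lies in $U$
or in $W$. Hence $U$ and $W$ are adjacent.

3) The classes of level $s$ correspond to the $s$-subspaces of $V/A$.
By exchanging basis vectors one at a time, any two of these are linked
by a chain in which consecutive members span a subspace of dimension
$s+1\leq b$. By 1) and 2), level $s$ is connected. For a class $E'$ of
any other level, choose $E\supset A$ of dimension $b+s$ with
$E\subset E'$ or $E'\subset E$. By 2), the two classes are joined by an
edge, and the class of $E'$ is connected by 1).
\end{IEEEproof}

\begin{theorem}
\label{th:exact}
For odd $q$ and $1\leq b<M$, the node availability of $C_b^M$ is
\[
\avn=\min\left\{\left\lfloor\frac{n-1}{2}\right\rfloor,\;
n-1-\frac{q^{b^2}+1}{2}\sbinom{M-b}{b}\right\}.
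\]
\end{theorem}
\begin{IEEEproof}
Let $B$ be the union of the levels below $b$, so that
$|B|=n-1-q^{b^2}c$. Let $\epsilon\in\{0,1\}$ be the parity of $n-1$.
Since $\avn=\frac12(n-1-\delta)$, the claim is that
\[
\delta=\max\{\epsilon,\;c-|B|\}.
\]

We have $\delta\equiv\epsilon\pmod 2$, so $\delta\geq\epsilon$. If $U$
and $W$ are adjacent vertices of level $b$, then $U+W$ has dimension at
most $2b$ and contains the $2b$-subspaces $U+A$ and $W+A$. Hence
$U+A=W+A$. Thus $\Gamma-B$ consists of $c$ classes of odd size, with no
edges between them, and \eqref{eq:tutte} gives $\delta\geq c-|B|$.

For the converse, consider the invertible linear maps of $V$ that
preserve $A$. They act on $\Gamma$ by automorphisms. They are transitive
on each level, as is seen by choosing bases adapted to $U\cap A$, $A$,
and $U$. Therefore $Y_0$ is a union of levels. If $B\not\subseteq Y_0$,
then $\Gamma-Y_0$ is connected by part~3) of Lemma~\ref{lem:conn}. In
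that case \eqref{eq:ge} gives $\delta\leq1$, so $\delta=\epsilon$. If
$B\subseteq Y_0$, then $\Gamma-Y_0$ has at most $c$ components by
part~1), and \eqref{eq:ge} gives $\delta\leq c-|B|$.
\end{IEEEproof}

\begin{example}
Let $b=2$ and let $q$ be odd. Then $|B|=q(q+1)\sbinom{M-2}{1}$ and
$c=\frac{q^{M-3}-1}{q^2-1}\sbinom{M-2}{1}$, so $c>|B|$ exactly when
$M\geq8$. Thus $\avn=\lfloor(n-1)/2\rfloor$ for $3\leq M\leq7$, and
$\avn=|B|+\frac12(q^4-1)c$ for $M\geq8$. For $q=3$ and $M=4$ we get
$\avn=64$, where the bound of \cite{SES19} is $48$.
\end{example}

\subsection{Codes from Subspace Designs}

Lemma~\ref{lem:count} also gives the weights of the other codes of
\cite{SES19}. A \emph{$q$-Steiner system} $S_q[t,b,M]$, with
$1\leq t\leq b$, is a set of $b$-subspaces of $V$, called blocks, such
that each $t$-subspace lies in exactly one block. For $t=1$ it is a
spread.

\begin{corollary}
The array code of an $S_q[t,b,M]$ has dimension $M$, and its non-zero
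codewords all have weight
$q^{M-b}\sbinom{M-1}{t-1}\big/\sbinom{b-1}{t-1}$. For a spread this is
$q^{M-b}$.
\end{corollary}
\begin{IEEEproof}
A non-zero vector $\ox$ lies in $\sbinom{M-1}{t-1}$ $t$-subspaces, and
each block through $\ox$ contains $\sbinom{b-1}{t-1}$ of them. So
$m(\ox)$ is the ratio of these numbers, and Lemma~\ref{lem:count}
applies.
\end{IEEEproof}

Now let $M\geq2b$, and let $N$ be the subspace of vectors whose first
$b$ entries are zero. A \emph{parallel class} is a set of $b$-subspaces
whose non-zero vectors partition $V\setminus N$. The two codes that
\cite{SES19} builds from a resolvable subspace transversal design of
strength $t$ use $\lambda=1$ and $\lambda=q^{(M-b)(t-1)}$ parallel
classes.

\begin{corollary}
The array code of $\lambda\geq1$ parallel classes has dimension $M$. It
has $q^b-1$ codewords of weight $\lambda q^{M-b}$, and its other
non-zero codewords have weight $\lambda(q^{M-b}-q^{M-2b})$.
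\end{corollary}
\begin{IEEEproof}
Here $m(\ox)=\lambda$ outside $N$, and $m(\ox)=0$ for non-zero
$\ox\in N$. Let $\ou\neq\ozer$. Of the $q^{M-1}$ solutions of
$\ou^T\ox=1$, none lies in $N$ if $\ou$ is one of the $q^b-1$ non-zero
vectors orthogonal to $N$. Otherwise $q^{M-b-1}$ of them lie in $N$.
Apply Lemma~\ref{lem:count}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}

The weights of the codes of \cite{SES19} follow from one double count,
and the repair properties proved there for $C_b^M$ follow from one
partition into cliques. The node availability of $C_b^M$ is now known
for all parameters. Two questions remain.

\begin{enumerate}
\item For odd $q$, the proof of Theorem~\ref{th:exact} gives the size
of a maximum matching but does not exhibit one. Is there a description
as explicit as that for even $q$?
\item What is the node availability of the codes from spreads and
subspace transversal designs? Lemma~\ref{lem:cliques} does not apply to
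them directly, since these families need not contain the cliques it
uses.
\end{enumerate}

\end{document}
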